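\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\s{\sigma}
\def\la{\lambda}
\def\g{\gamma}
\def\CK{{\cal K}}
\def\CF{{\cal F}}
\def\OO{{\cal O}}
\def\Fq{\mathbb{F}_q}
\def\Z{\mathbb{Z}}
\def\gm{\mathfrak{m}}
\def\Supp{{\rm Supp}}
\def\Max{{\rm Max}}
\def\Aut{{\rm Aut}}
\def\Kdim{{\rm Kdim}}
\def\gldim{{\rm gl.dim}}
\def\bv{\overline{v}}

\begin{document}

\title{The Carlitz Algebras and the Dilation Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bavula proved that the ideals of the Carlitz algebra $C$ commute and
factor uniquely into maximal ones, and he found all the simple factor
rings of $C$. We give a short proof of this theorem that needs no
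representation theory, localization or chain conditions. The {\em
dilation} $T:u(z)\mapsto u(xz)$ generates the centre $\Fq [T]$ of $C$,
and a comparison of the roots of two polynomials shows that {\em every
ideal of $C$ is generated by one element of $\Fq [T]$}. The same
operator leads to short proofs of Bavula's results on the simple
modules, the automorphisms, the isomorphism problem, and the Krull and
global dimensions of $C$.
\end{abstract}


\section{Introduction}

Throughout, modules are {\em left} modules and ideals are {\em
two-sided} unless stated otherwise. The Carlitz algebra $C$ plays the
role of the first Weyl algebra in analysis over the local field
$\Fq ((x))$. It is generated by an algebraically closed field $\CK$ of
scalars, the Frobenius map $X$ and the Carlitz derivative $Y$ (see
\cite{Carlitz,Koch00} and the survey \cite{Koch05}). The Weyl algebra
in characteristic zero is simple, whereas the ideals of $C$ behave like
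those of the ring of integers. This is the structure theorem of Bavula,
\cite{Bav05}, Theorem 4.1, which is restated in full as Theorem
\ref{main} below.

The proof in \cite{Bav05}, the only one known to us, goes through
modules. It takes the classification of simple weight modules from
\cite{BVO} and finds their annihilators. It then uses the simplicity of
a localization of $C$ and the Noetherian property to split a factor
ring $C/I$ into primary components, and it identifies these by means of
uniserial bimodules.

We replace all of these steps by Proposition \ref{key}, which rests on
two remarks. First, right multiplication by the scalar $x$ separates
the graded components of $C$, so all ideals are graded. Second, if the
component of degree zero is written as $\CK [T]$, where $T$ is the
dilation, then $X$ acts on it through the coefficients only. This
forces the monic generator of $I\cap \CK [T]$ to have coefficients in
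$\Fq$. The arithmetic of ideals of $C$ is therefore that of $\Fq [T]$.

Several ingredients come from earlier work. The grading of $C$ as a
generalized Weyl algebra is due to \cite{Bav05}. The operator $T$ is
one of the central elements $\alpha_\OO$ found there, although it is
not used there as a variable. A polynomial variable that commutes with
the Frobenius map is familiar from Anderson's $t$-motives \cite{And}.
Studying an ideal through its part of degree zero is usual for
generalized Weyl algebras; compare Jordan's simplicity criterion,
\cite{Jor}, Theorem 6.1. The closest method is that of Futorny and
Hartwig, \cite{FH}, Section 5. For a different family of algebras, they
show by an eigenvalue argument that ideals are graded, and they obtain
simple factor rings from maximal ideals of a ring of invariants.

Section \ref{dil} derives a normal form for $C$ from its definition,
and Section \ref{ideals} proves the structure theorem. These two
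sections contain the entire proof. The remaining sections recover the
other principal results of \cite{Bav05}: the simple modules (Section
\ref{simple}), the automorphisms and the isomorphism problem (Section
\ref{aut}), and the Krull and global dimensions (Section \ref{dim}). No
result of \cite{Bav05}, and no theorem on generalized Weyl algebras, is
assumed.


\section{The Carlitz algebras and their centres}\label{dil}

{\bf The Carlitz algebras}. Let $q=p^\nu$ be a power of a prime $p$,
let $K=\Fq ((x))$, and let $\CK \supseteq K$ be an algebraically closed
field. The elements
$$x_i:=x^{q^i}\in \CK \qquad (i\in \Z )$$
are {\em distinct} and {\em transcendental} over $\Fq$. On the space
$\CF$ of all functions $u:K\to \CK$, the field $\CK$ acts by
multiplication, and we have the operators
$$(Xu)(z)=u(z)^q,\qquad (Yu)(z)=\big( u(xz)-xu(z)\big)^{1/q},\qquad
(Tu)(z)=u(xz).$$
The {\bf Carlitz algebra} $C=C_\nu$ is the subring of ${\rm
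End}_{\Fq}(\CF )$ generated by $\CK$, $X$ and $Y$. The operator $X$ is
bijective on $\CF$, and $Y=X^{-1}(T-x)$. Hence the {\bf dilation}
$T=XY+x$ belongs to $C$. It commutes with $\CK$ and $X$, and so with
$Y$.

The operators $T^jX^i$ $(j\geq 0$, $i\in \Z )$ are left linearly
independent over $\CK$. Indeed, suppose that $\sum \la_{ji}T^jX^i=0$.
Fix $j$, apply the relation to the function equal to $w$ at $x^j$ and
to $0$ elsewhere, and evaluate at $1$. We get $\sum_i\la_{ji}w^{q^i}=0$
for all $w\in \CK$. A suitable $q^N$-th power of this is a polynomial
identity in $w$, so all $\la_{ji}=0$.

Thus $D:=\CK [T]$ is a polynomial ring, and $C$ is a subring of the
skew Laurent polynomial ring
$$E:=D[X,X^{-1};\s ],\qquad \s \Big( \sum \la_jT^j\Big) :=\sum
\la_j^qT^j,$$
which is a domain. The fixed ring of $\s$ is $\Fq [T]$. From
$Y=X^{-1}(T-x)$ we obtain, for $d\in D$ and $i\geq 1$,
\begin{equation}\label{rel}
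Xd=\s (d)X,\quad Yd=\s^{-1}(d)Y,\quad
X^iY^i=\prod_{j=0}^{i-1}(T-x_j),\quad
Y^iX^i=\prod_{j=1}^{i}(T-x_{-j}).
\end{equation}
Put $v_i:=X^i$ and $v_{-i}:=Y^i$ for $i\geq 0$.

\begin{lemma}\label{form}
\begin{enumerate}
\item $C=\bigoplus_{i\in \Z}Dv_i$, and $cx=x_ic$ for all $c\in Dv_i$.
\item The centre of $C$ is $Z(C)=\Fq [T]$.
\item Each polynomial $v_iv_{-i}\in D$ is coprime to every nonzero
$f\in \Fq [T]$.
\end{enumerate}
\end{lemma}

{\it Proof}. $1$. By (\ref{rel}), the sum $\sum Dv_i\subseteq C$ is
stable under left multiplication by $\CK$, $X$ and $Y$. It contains
$1$, so it is $C$. The inclusions $Dv_i\subseteq DX^i$ show that the
sum is direct and give the last formula.

$2$. An element commutes with $x$ iff it lies in $D$, by statement 1.
An element of $D$ is central iff it is fixed by $\s$.

$3$. The roots of $v_iv_{-i}$ are among the $x_j$, and the roots of $f$
are algebraic over $\Fq$. $\Box$

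\medskip

{\bf Orbits and weights}. The variable used in \cite{Bav05} is
$H:=YX=T-x_{-1}$; the ring $D=\CK [H]$ and its automorphism $\s$ are
the same as ours. We identify the maximal ideal $D(T-\la )$ of $D$ with
$\la \in \CK$. Then $\s$ acts on $\Max (D)=\CK$ by $\la \mapsto \la^q$.
Let $Cyc$ be the set of finite orbits. These are the Galois conjugacy
classes of elements algebraic over $\Fq$. Therefore
\begin{equation}\label{orb}
\OO \mapsto \alpha_\OO :=\prod_{\la \in \OO}(T-\la )
\end{equation}
is a bijection from $Cyc$ onto the set of monic irreducible polynomials
of $\Fq [T]$, and $\deg \alpha_\OO =|\OO |$.

For a $C$-module $M$, put $M_\la :=\{ m\in M\, |\, Tm=\la m\}$ and
$\Supp (M):=\{ \la \, |\, M_\la \neq 0\}$. The module is called a {\em
weight} module if $M=\bigoplus_\la M_\la$.


\section{The ideals and the simple factor rings of the Carlitz
algebras}\label{ideals}

The aim of this section is the following theorem. For $n\geq 1$, let
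$R_n:=\CK [t,t^{-1};\s^n]$ be the skew Laurent polynomial ring with
$t\la =\la^{q^n}t$ $(\la \in \CK )$.

\begin{theorem}\label{main}
(Bavula, \cite{Bav05}, Theorem 4.1)
\begin{enumerate}
\item The nonzero prime ideals of $C$ are maximal.
\item Any two maximal ideals of $C$ commute.
\item Every nonzero ideal of $C$ is a finite product of maximal ideals,
with uniquely determined multiplicities. Any two ideals of $C$ commute.
\item The rule $\OO \mapsto \gm_\OO :=C\alpha_\OO$ defines a bijection
$Cyc\to \Max (C)$, whose inverse is $\gm \mapsto \Supp (C/\gm )$.
\item If $|\OO |=n$ then $C/\gm_\OO$ is isomorphic to the matrix ring
$M_n(R_n)$. Its centre is isomorphic to $\mathbb{F}_{q^n}$, and its
(left and right) Krull and global dimensions are $1$.
\item The ring $C/\gm_\OO$ is a domain iff $|\OO |=1$. There are
exactly $q$ such orbits.
\item The $\mathbb{F}_p$-algebras $C/\gm_\OO$ and $C/\gm_{\OO'}$ are
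isomorphic iff $|\OO |=|\OO'|$.
\end{enumerate}
\end{theorem}

We first find all the ideals, and then compute the factor rings.

\begin{proposition}\label{key}
Every nonzero ideal $I$ of $C$ is equal to $Cf$ for a monic $f\in \Fq
[T]$.
\end{proposition}

{\it Proof}. The map $c\mapsto cx$ is a linear operator on the left
$\CK$-space $C$. It preserves $I$, and its eigenspaces are the $Dv_i$
(Lemma \ref{form}.(1)). Hence $I=\bigoplus_i(I\cap Dv_i)$. If $dv_i\in
I$ with $d\in D$, then $dv_iv_{-i}\in I\cap D$. So $I\cap D\neq 0$, say
$I\cap D=Df$ with $f$ monic.

The elements $XfY=\s (f)(T-x)$ and $YfX=\s^{-1}\big( f\cdot (T-x)\big)$
belong to $I\cap D$, that is
$$f\;\big|\; \s (f)\cdot (T-x)\qquad {\rm and}\qquad \s (f)\;\big|\;
f\cdot (T-x).$$
So $f$ and $\s (f)$ vanish to the same order at every point of $\CK$
other than $x$. They are monic of the same degree, hence equal. Thus
$f\in \Fq [T]$.

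Finally, if $dv_i\in I$ then $f$ divides $dv_iv_{-i}$, and so $f$
divides $d$ by Lemma \ref{form}.(3). Therefore $I=Cf$. $\Box$

\begin{lemma}\label{mat}
If $f\in \Fq [T]$ is irreducible of degree $n$ then $C/Cf\simeq
M_n(R_n)$.
\end{lemma}

{\it Proof}. Put $\overline{D}:=D/Df$ and $A:=C/Cf=\bigoplus_i
\overline{D}v_i$. By Lemma \ref{form}.(3), $XY$ and $YX$ are units of
$\overline{D}$. So $X$ is invertible in $A$, the element $Y$ is
$X^{-1}$ times a unit of $\overline{D}$, and
$A=\overline{D}[X,X^{-1};\s ]$.

Let $\la$ be a root of $f$. Evaluation at the roots $\la^{q^i}$ $(i\in
\Z /n\Z )$ gives $\overline{D}=\bigoplus_i\CK e_i$, where the
idempotent $e_i$ is $1$ at $\la^{q^i}$ and $0$ at the other roots.
Since $Xe_iX^{-1}=\s (e_i)=e_{i+1}$, the elements
$$e_{ij}:=X^ie_0X^{-j}\qquad (0\leq i,j<n)$$
satisfy $e_{ij}e_{kl}=\delta_{jk}e_{il}$ and $\sum_ie_{ii}=1$. They are
matrix units, so $A\simeq M_n(e_0Ae_0)$. Now $e_0X^ie_0=e_0e_iX^i$
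vanishes unless $n\, |\, i$. Hence $e_0Ae_0=\bigoplus_{k\in \Z}\CK
e_0X^{nk}\simeq R_n$, with $t=e_0X^n$. $\Box$

\medskip

{\bf Proof of Theorem \ref{main}}. $1$--$3$. For $0\neq f\in \Fq [T]$
we have $Cf\cap D=Df$, and $df$ is fixed by $\s$ iff $d$ is. So $Cf\cap
\Fq [T]=\Fq [T]f$. By Proposition \ref{key}, the maps
\begin{equation}\label{bij}
J\mapsto CJ,\qquad I\mapsto I\cap \Fq [T]
\end{equation}
are therefore mutually inverse bijections between the ideals of $\Fq
[T]$ and those of $C$. They preserve inclusions, and they preserve
products because $Cf\cdot Cg=Cfg$. Hence they preserve prime and
maximal ideals. Statements 1--3 hold in $\Fq [T]$, so they hold in $C$.

$4$. The bijection is the composition of (\ref{orb}) and (\ref{bij}).
As a $D$-module, $C/\gm_\OO$ is a direct sum of copies of
$D/D\alpha_\OO$, so its support is $\OO$.

$5$. The isomorphism is Lemma \ref{mat}. The centre and the two
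dimensions are Morita invariant, so we compute them for $R_n$. An
element of $R_n$ commutes with $x$ iff it lies in $\CK$, and $\la \in
\CK$ commutes with $t$ iff $\la^{q^n}=\la$. So
$Z(R_n)=\mathbb{F}_{q^n}$. By division with remainder, every nonzero
one-sided ideal of the domain $R_n$ is principal, hence free, and has
finite codimension over $\CK$. So both dimensions are at most $1$.
Neither is $0$, since an Artinian domain is a division ring and $1-t$
is not a unit.

$6$. The ring $M_n(R_n)$ is a domain iff $n=1$, and $\Fq [T]$ has $q$
monic polynomials of degree $1$.

$7$. By statement 5, the number $|\OO |$ determines the ring
$C/\gm_\OO$, and the centre of this ring determines $|\OO |$. $\Box$

\medskip

The bijections (\ref{bij}) also give the next statement (cf.
\cite{Bav05}, Corollary 4.5).

\begin{corollary}
The ring $C$ has countably many ideals. Each ideal $I$ satisfies
$I=C(I\cap Z(C))=C(I\cap D)=(I\cap D)C$.
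\end{corollary}


\section{The simple modules over the Carlitz algebras}\label{simple}

Let $\sim$ be the equivalence relation on $\CK$ generated by $\la \sim
\la^q$ for $\la \neq x_{-1}$. Its classes are the orbits of $\s$,
except that the orbit of $x$ is cut into $\{ x_i\, |\, i<0\}$ and $\{
x_i\, |\, i\geq 0\}$.

\begin{theorem}\label{mod}
\begin{enumerate}
\item Every simple $C$-module is a weight module, and so is a direct
sum of eigenspaces of $YX=T-x_{-1}$.
\item The map $M\mapsto \Supp (M)$ is a bijection from the set of
isoclasses of simple $C$-modules onto $\CK /\!\sim$. For $M$ simple,
$\dim_\CK M_\la =1$ for all $\la \in \Supp (M)$.
\end{enumerate}
\end{theorem}

This corresponds to \cite{Bav05}, Corollary 3.4 and Theorems 3.1 and
3.5. For infinite orbits we use the usual argument for generalized Weyl
algebras \cite{Bav92}. For an orbit of length $n$, the modules are
parametrized in \cite{Bav05} by the simple $R_n$-modules. An argument
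with additive polynomials, which goes back to Ore \cite{Ore}, shows
that there is only one.

\medskip

{\it Proof}. $1$. Let $M=Cm$ be simple. Since $v_iM_\la \subseteq
M_{\la^{q^i}}$, the sum of the $M_\la$ is a submodule. As $\CK$ is
algebraically closed, this sum is nonzero unless $M$ is torsionfree
over $D$. Suppose that $M$ is torsionfree. Then $M\subseteq V:=\CK
(T)\otimes_DM$. The maps $X$ and $Y$ extend semilinearly to $V$, where
$XY$ and $YX$ are invertible, so $V$ is an $E$-module.

The module ${}_CC$ is not simple, so $m$ is killed by a nonzero element
of $C$. Write it as $\sum_{i=r}^sa_iX^i$ with $a_i\in D$ and
$a_ra_s\neq 0$. Among the infinitely many monic irreducible $f\in \Fq
[T]$, choose one that is coprime to $a_ra_s$. Let $D'\subseteq \CK (T)$
consist of the fractions with denominator coprime to $f$. This ring is
$\s$-stable, and $f$ lies in its Jacobson radical. By Lemma
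\ref{form}.(3), each $v_i$ is a unit of $D'$ times $X^i$, so
$N:=D'M=\sum_{i\in \Z}D'X^im$. In the relations
$$\sum_{i=r}^s\s^j(a_i)X^{i+j}m=0\qquad (j\in \Z )$$
the first and last coefficients are units of $D'$. Hence $X^rm,\ldots
,X^sm$ generate $N$ over $D'$. But $fM$ is a nonzero submodule of $M$,
so $fM=M$ and $fN=N$. Nakayama's lemma gives $N=0$, a contradiction.

$2$. Fix $\la \in \CK$. It suffices to show that, up to isomorphism,
exactly one simple module $M$ has $M_\la \neq 0$, that its support is
the class of $\la$, and that its nonzero weight spaces have dimension
$1$.

Let $\la$ be transcendental over $\Fq$. The modules in question are the
simple factors of $P:=C/C(T-\la )=\bigoplus_i\CK \bv_i$. The weights
$\la^{q^i}$ of the $\bv_i$ are distinct, so each submodule is spanned
by some of the $\bv_i$, and the proper ones omit $\bv_0$. Thus $P$ has
a unique simple factor. The vector $\bv_i$ survives in it iff $\bv_i$
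generates $P$, that is iff $v_{-i}\bv_i\neq 0$. This means that $\la$
is not a root of $v_{-i}v_i$, which by (\ref{rel}) is equivalent to
$\la^{q^i}\sim \la$.

Let $\la$ be algebraic over $\Fq$, with minimal polynomial $f$ of
degree $n$. If $M$ is simple and $M_\la \neq 0$ then the central
element $f$ has a nonzero kernel on $M$, so $fM=0$. By Lemma \ref{mat},
$M\mapsto e_0M$ matches the simple $C/Cf$-modules with the simple
$R_n$-modules. The weight spaces of such an $M$ are
$M_{\la^{q^i}}=e_iM=X^ie_0M$. It remains to check that every simple
$R_n$-module is isomorphic to the simple module $\CK$ on which $t$ acts
as $\s^n$. A maximal left ideal of $R_n$ has the form $R_nb$, where
$b=\sum_{i=0}^kb_it^i$, $k\geq 1$ and $b_0b_k\neq 0$. The polynomial
$\sum b_iw^{q^{ni}}$ is not a monomial, so it has a nonzero root $w\in
\CK$. Then $1\mapsto w$ defines a nonzero homomorphism $R_n/R_nb\to
\CK$ of simple modules, which is an isomorphism. $\Box$


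\section{Isomorphisms and automorphisms of the Carlitz
algebras}\label{aut}

\begin{theorem}
(\cite{Bav05}, Theorem 5.1) If $\nu \neq \mu$ then the rings $C_\nu$
and $C_\mu$ are not isomorphic.
\end{theorem}

{\it Proof}. The centre $\mathbb{F}_{p^\nu}[T]$ of $C_\nu$ has exactly
$p^\nu -1$ units. $\Box$

\begin{theorem}
(\cite{Bav05}, Theorem 5.2)
\begin{enumerate}
\item The ring automorphisms $\tau$ of $C$ are exactly those given by
$$\tau |_\CK =\omega ,\qquad \tau (X)=\alpha X,\qquad \tau (Y)=\g
\alpha^{-1/q}Y,$$
where $\alpha \in \CK^*$, $\g \in \Fq^*$, and $\omega \in \Aut (\CK )$
satisfies $\omega (x)=\g x+\delta$ for some $\delta \in \Fq$.
\item The automorphisms that fix $\CK$ pointwise form a group
isomorphic to $\CK^*$.
\end{enumerate}
\end{theorem}

{\it Proof}. $1$. As in \cite{Bav05}, we use the units, the grading and
the centre. Units of a $\Z$-graded domain are homogeneous, and
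$v_iv_{-i}$ is not a unit of $D$ for $i\neq 0$. So the group of units
of $C$ is $\CK^*$, and an automorphism $\tau$ restricts to some $\omega
\in \Aut (\CK )$. Consequently $\tau$ maps each of the sets
$$Dv_i=\{ c\in C\, |\, c\la =\la^{q^i}c\;\; {\rm for\; all}\;\; \la \in
\CK \}$$
onto itself. Hence $\tau (X)=\alpha X$ and $\tau (Y)=\beta Y$ with
$\alpha ,\beta \in \CK^*$. Since $\tau$ preserves $\Fq$ and $Z(C)=\Fq
[T]$, we have $\tau (T)=\g T+\delta$ with $\g \in \Fq^*$ and $\delta
\in \Fq$. The relation $XY=T-x$ now gives
$$\alpha \beta^q(T-x)=\g T+\delta -\omega (x),$$
that is $\beta =\g \alpha^{-1/q}$ and $\omega (x)=\g x+\delta$.

Conversely, given such data, extend $\omega$ to $D$ by $T\mapsto \g
T+\delta$. This automorphism commutes with $\s$, so $X\mapsto \alpha X$
extends it to an automorphism of $E$. The latter sends $Y=X^{-1}(T-x)$
to $\g \alpha^{-1/q}Y$, and so maps $C$ onto $C$.

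$2$. If $\omega$ is the identity then $\g =1$ and $\delta =0$, and
$\tau \mapsto \alpha$ is the required isomorphism. $\Box$


\section{The Krull and global dimensions}\label{dim}

We use two textbook facts about a Noetherian ring $R$. In both, ${\rm
d}$ stands for either $\Kdim$ or $\gldim$, taken on either side.

\begin{itemize}
\item[(a)] If $\rho$ is an automorphism of $R$ and $\partial$ is a
$\rho$-derivation, then the Ore extension $R[y;\rho ,\partial ]$ is
Noetherian and ${\rm d}(R[y;\rho ,\partial ])\leq {\rm d}(R)+1$
(\cite{MR}, 1.2.9, 6.5.4, 7.5.3).
\item[(b)] If $z\in R$ is a central regular nonunit and ${\rm d}(R/Rz)$
is finite, then ${\rm d}(R)\geq {\rm d}(R/Rz)+1$ (\cite{MR}, 6.3.9,
7.3.5).
\end{itemize}

\begin{theorem}
(\cite{Bav05}, Corollaries 6.2 and 6.4) $\Kdim (C)=\gldim (C)=2$.
\end{theorem}

{\it Proof}. By (\ref{rel}), $X^iY^j=g_{ij}v_{i-j}$ with $g_{ij}\in D$
monic of degree $\min (i,j)$. So the $X^iY^j$ $(i,j\geq 0)$ form a left
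$\CK$-basis of $C$ (a result of \cite{Koch00}), and the $Y^j$ form a
left basis over $B:=\CK [X;\s ]$. The relations $Y\la =\la^{1/q}Y$ and
$YX=XY+x-x_{-1}$ then show that $C=B[Y;\rho ,\partial ]$, where $\rho$
fixes $X$ and acts on $\CK$ as $\s^{-1}$. By (a), applied twice, $C$ is
Noetherian and ${\rm d}(C)\leq 2$. By Theorem \ref{main}.(5), ${\rm
d}(C/CT)=1$, so (b) gives ${\rm d}(C)\geq 2$. $\Box$


\begin{thebibliography}{99}

\bibitem{And} G. W. Anderson, $t$-motives, {\em Duke Math. J.} {\bf 53}
(1986), 457--502.

\bibitem{Bav92} V. V. Bavula, Generalized Weyl algebras and their
representations, {\em Algebra i Analiz} {\bf 4} (1992), no. 1, 75--97;
English transl., {\em St. Petersburg Math. J.} {\bf 4} (1993), 71--92.

\bibitem{Bav05} V. Bavula, The Carlitz algebras, arXiv:math/0505397
(2005).

\bibitem{BVO} V. Bavula and F. Van Oystaeyen, The simple modules of
certain generalized crossed products, {\em J. Algebra} {\bf 194}
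(1997), 521--566.

\bibitem{Carlitz} L. Carlitz, On certain functions connected with
polynomials in a Galois field, {\em Duke Math. J.} {\bf 1} (1935),
137--168.

\bibitem{FH} V. Futorny and J. T. Hartwig, Multiparameter twisted Weyl
algebras, arXiv:1103.5500 (2011).

\bibitem{Jor} D. A. Jordan, Primitivity in skew Laurent polynomial
rings and related rings, {\em Math. Z.} {\bf 213} (1993), 353--371.

\bibitem{Koch00} A. N. Kochubei, Differential equations for
$\Fq$-linear functions, {\em J. Number Theory} {\bf 83} (2000),
137--154.

\bibitem{Koch05} A. N. Kochubei, Hypergeometric functions and Carlitz
differential equations over function fields, arXiv:math/0504007 (2005).

\bibitem{MR} J. C. McConnell and J. C. Robson, {\em Noncommutative
Noetherian Rings}, Wiley, Chichester, 1987.

\bibitem{Ore} O. Ore, On a special class of polynomials, {\em Trans.
Amer. Math. Soc.} {\bf 35} (1933), 559--584.

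\end{thebibliography}

\end{document}
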